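# Parabolic reflection groups with a lattice Weyl vector and the exact range of finiteness for Lorentzian Kac–Moody algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nikulin proved that there are only finitely many parabolic Lorentzian Kac–Moody algebras with a lattice Weyl vector $\rho$, provided that the index $[O(S)_\rho:A(P(\mathcal M))]$ of the group of symmetries of the simple roots is bounded. He showed that the proviso is needed for root lattices $S$ of rank $3$. We find all ranks in which it is needed.

In rank $10$ and in all ranks $\ge 12$, finiteness holds with no condition on the index, and restricted arithmetic type may be weakened to arithmetic type. In the ranks $3,\dots,9$ and $11$, the number of root systems of index less than $D$ grows exponentially with $D$. From rank $15$ on the index is always $1$, and this bound on the rank is also exact.

## § 0. Introduction

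Let $S:M\times M\to\mathbb Z$ be a hyperbolic lattice of rank $r\ge3$. A reflection group $W\subset O(S)$, its fundamental polyhedron $\mathcal M$ and a set $P(\mathcal M)$ of roots orthogonal to the faces of $\mathcal M$ define a Lorentzian Kac–Moody algebra. In [13], V. V. Nikulin singled out the algebras of restricted arithmetic type with a lattice Weyl vector $\rho$ as those whose denominator function has good automorphic properties. They are elliptic if $S(\rho,\rho)<0$ and parabolic if $S(\rho,\rho)=0$.

Nikulin proved that the elliptic algebras are finite in number. For the parabolic ones he proved finiteness under the condition
$$[O(S)_\rho:A(P(\mathcal M))]<D, \tag{0.1}$$
where $A(P(\mathcal M))$ is the group of symmetries of $P(\mathcal M)$ and $D$ is fixed [13, Theorems 1.3.3 and 2.3.3]. He also constructed an infinite series of rank $3$ with unbounded index [13, Example 1.3.4].

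The survey of Gritsenko and Nikulin [9] describes the resulting statement as finiteness "in essential". Complete classifications have since been obtained in neighbouring cases. Allcock [2] treated the elliptic systems of rank $3$. For the group generated by all reflections in vectors of square $2$, Gritsenko and Nikulin [10] found the elliptic cases with a lattice Weyl vector, and Brandhorst and Mezzedimi [4] and Yu [14] classified parabolic cases. We know of no earlier result which removes (0.1) for arbitrary reflection groups, and of no infinite series with a lattice Weyl vector in rank greater than $3$.

We prove that **finiteness holds without (0.1) if and only if $r=10$ or $r\ge12$** (Theorem 1.1.3). In these ranks arithmetic type already implies restricted arithmetic type. In all other ranks the number of systems satisfying (0.1) lies between two exponential functions of $D$.

The simple roots are regarded as balls covering a Euclidean space of dimension $n=r-2$ (Sect. 1.2). If two such coverings differ, the centre of a largest ball belonging to only one of them is a vertex at infinity of the other polyhedron. We study these vertices for $n\ge8$ in Sect. 1.3. It follows that, for $n\neq9$, a covering is determined by a bounded part of it (Sect. 1.4). The exception $n=9$ comes from the extended Hamming code of length $8$. It produces an infinite series of rank $11$, whose sections give the ranks $4,\dots,9$ (Sect. 1.5). In § 2 we state the result for Kac–Moody algebras.

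We use Nikulin's finiteness theorem for parabolic reflective lattices and the covering radius of the Leech lattice. No computer calculation is involved.

## § 1. Parabolic reflection groups with a lattice Weyl vector

### 1.1. Definitions and the finiteness theorem

Let $S:M\times M\to\mathbb Z$ have signature $(n+1,1)$ and rank $r=n+2\ge3$. We write $(x,y)=S(x,y)$ and $x^2=(x,x)$. The notions below are unchanged when the form is rescaled, and in counting we normalize $S$ to be even primitive.

A *root* is an element $\alpha\in M$ with $\alpha^2>0$ and $\alpha^2\mid 2(\alpha,M)$. Let $V^+(S)$ be one half of the cone $x^2<0$. Let $W\subset O(S)$ be a reflection group with a fundamental polyhedron $\mathcal M$ in the hyperbolic space $V^+(S)/\mathbb R_{>0}$. Let $P(\mathcal M)$ consist of one outward root orthogonal to each face of codimension one, and let $A(P(\mathcal M))$ be the group of automorphisms of $S$ preserving $V^+(S)$ and $P(\mathcal M)$.

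Following [13], the pair $(S,P(\mathcal M))$ has *arithmetic type* if
$$\{\xi\in M\otimes\mathbb R\mid(\xi,P(\mathcal M))\le0\}\subset\overline{V^+(S)} .\tag{1.1.1}$$
It has *restricted arithmetic type* if, in addition, $W.A(P(\mathcal M))$ has finite index in $O(S)$. A *lattice Weyl vector* is a vector $\rho\in M\otimes\mathbb Q$ with $(\rho,\alpha)=-\alpha^2/2$ for all $\alpha\in P(\mathcal M)$. Under (1.1.1) the set $P(\mathcal M)$ spans $M\otimes\mathbb Q$, so $\rho$ is unique. Pairs are counted up to isometry.

**Definition 1.1.1.** An *isotropic pair* is a pair of arithmetic type with a lattice Weyl vector $\rho$ such that $\rho^2=0$. Its *index* is $[O(S)_\rho:A(P(\mathcal M))]\le\infty$. It is *parabolic* if it has restricted arithmetic type.

Thus our parabolic pairs are the parabolic pairs with a lattice Weyl vector of [13]. We need the following results from that paper.

**Theorem 1.1.2** (Nikulin [13, Theorems 1.1.3, 1.1.3′ and 1.3.3]). *Fix $r\ge3$.*

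(i) *Only finitely many lattices $S$ occur in parabolic pairs of rank $r$.*

(ii) *For such a pair, $P(\mathcal M)$ contains $r$ linearly independent roots with $2|(\alpha_i,\alpha_j)|\le62\sqrt{\alpha_i^2\alpha_j^2}$.*

(iii) *Every parabolic pair has finite index. The number $F_r(D)$ of parabolic pairs of rank $r$ and index $<D$ is finite.*

Our main result is the following.

**Theorem 1.1.3.**

(a) *Let $r=10$ or $r\ge12$. Then there are only finitely many isotropic pairs of rank $r$, and all of them are parabolic.*

(b) *Let $3\le r\le9$ or $r=11$. Then there are constants $c_2>c_1>1$ with*
$$c_1^D\le F_r(D)\le c_2^D$$
*for all large $D$. Moreover, there is a continuum of isotropic pairs of rank $r$ which are not parabolic.*

(c) *Let $r\ge15$. Then an isotropic pair is determined by $S$ and $\rho$, and its index is $1$. Both assertions fail for $r=14$.*

### 1.2. Simple roots as balls

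The description in this subsection is the one used by Conway [5] for the even unimodular lattice of rank $26$, with balls of several radii allowed.

Fix $S$ and a non-zero rational $\rho\in\overline{V^+(S)}$ with $\rho^2=0$. Choose an isotropic $\rho'$ with $(\rho,\rho')=-1$, and let $E=\langle\rho,\rho'\rangle^\perp\otimes\mathbb R$. This is a Euclidean space of dimension $n$. Every vector $x$ with $(\rho,x)=-1$ has the form
$$x=\rho'+v+\tfrac12(|v|^2-a)\rho,\qquad v\in E,\quad a=x^2 .$$
We write $x=(v;a)$. If $a>0$, we identify $x$ with the closed ball with centre $v$ and radius $\sqrt a$, and we call $a$ its *size*. Put
$$m(x,x')=-2(x,x')=|v-v'|^2-a-a' .\tag{1.2.1}$$

Let $X=X(S,\rho)$ be the set of balls $2\alpha/\alpha^2$, where $\alpha$ runs over all roots with $(\rho,\alpha)=-\alpha^2/2$. By the definition of a root,
$$m(x,x')\in a\mathbb Z\cap a'\mathbb Z\qquad(x,x'\in X).\tag{1.2.2}$$
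The squares of the roots of $S$ are bounded [13, Proposition 1.2.2]. Hence the sizes in $X$ take finitely many rational values, and $X$ is locally finite. The differences of the centres lie in a lattice. The group $O(S)_\rho$ preserves $X$ and acts on $E$ as a crystallographic group.

**Definition 1.2.1.** A *covering* is a subset $P\subset X$ such that $m(x,x')\ge0$ for distinct $x,x'\in P$ and the union of the balls of $P$ is $E$.

**Proposition 1.2.2.** *The map $\alpha\mapsto2\alpha/\alpha^2$ identifies the isotropic pairs with lattice $S$ and Weyl vector $\rho$ with the coverings in $X$. Such a pair is parabolic if and only if its index is finite.*

*Proof.* In the upper half-space over $E$, the mirror of $x\in X$ is the hemisphere over the ball $x$. The outward normals of a fundamental polyhedron have non-positive products. Conversely, let $P\subset X$ satisfy $m(x,x')\ge0$ for $x\ne x'$. By (1.2.2), the region above the hemispheres is a Coxeter polyhedron $\mathcal M$. Each hemisphere carries a face, because its top lies outside the other hemispheres.

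Suppose that $p\in E$ is not covered. Then for small $a>0$ the vector $(p;a)$ has positive square and non-positive products with $P$, so (1.1.1) fails.

Conversely, suppose that $\xi$ violates (1.1.1). Join $\xi$ to a generic vector of $V^+(S)$ lying over the interior of $\mathcal M$. The segment leaves $V^+(S)$ at a positive multiple of some $(p;0)$. This vector has negative products with all of $P$, so $p$ is not covered.

If the index is finite, the translations preserving $P$ have a compact fundamental parallelepiped. The part of $\mathcal M$ above it has finitely many faces, and its set of points at infinity has empty interior. Hence it has finite volume, and the pair is parabolic. The converse is part of Theorem 1.1.2(iii). ∎

For a covering, $\mathbb R_{>0}\rho$ is the only centre of a horoball contained in $\mathcal M$. So every symmetry of $\mathcal M$ in $O(S)$ fixes $\rho$ and preserves $P(\mathcal M)$. In particular, $P(\mathcal M)$ is always acceptable in the sense of [13].

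We say that distinct $x,y\in X$ *conflict* if $m(x,y)<0$. We call $y\in X$ *maximal* if it conflicts with no ball of $X$ of greater size.

**Lemma 1.2.3.** *Let $x=(v;a)$ and $y=(w;b)$ conflict, with $a\le b$. Then $m(x,y)=-b$, the ratio $b/a$ is an integer, and $w$ lies on the boundary of $x$.*

*Proof.* The number $a+b-|v-w|^2$ is a positive multiple of both $a$ and $b$. It is less than $2b$, since $x\ne y$. So it equals $b$. ∎

**Lemma 1.2.4.** *Let $P$ be a covering, and let $p\in E$ be interior to no ball of $P$. Let $x_i=(v_i;a_i)$ be the balls of $P$ through $p$. Then the vectors $v_i-p$ positively span $E$, and the Dynkin diagram of the $x_i$ is a disjoint union of affine diagrams of total rank $n$.*

*Proof.* If $\xi\ne0$ had $(\xi,v_i-p)\le0$ for all $i$, the points $p+\varepsilon\xi$ would be uncovered for small $\varepsilon>0$. Hence the $v_i-p$ positively span $E$, and they satisfy a linear relation with positive coefficients. Since $(x_i,x_j)=(v_i-p,v_j-p)$, each connected component is affine by [11, Theorem 4.3]. ∎

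The finiteness assertions of Theorem 1.1.3 will follow from a statement about one lattice at a time.

**Theorem 1.1.3′.** *The number of coverings in $X(S,\rho)$ is finite if $n=8$ or $n\ge10$. It is at most one if $n\ge13$.*

### 1.3. The centre of a missing ball

**Proposition 1.3.1.** *Let $n\ge8$. Let $P$ be a covering, and let $y=(w;b)\in X\setminus P$ conflict with no ball of $P$ of greater size. Then $n\le12$. If $n\ne9$, then also:*

(i) *every ball of $P$ conflicting with $y$ has size $b$ or $b/2$;*

(ii) *if such a ball has size $b/2$, its image under the central symmetry at $w$ belongs to $P$;*

(iii) *$y$ is maximal.*

The proof occupies this subsection. After a similarity of $E$ we may assume that $y=(0;1)$.

By Lemma 1.2.3, the origin is interior to no ball of $P$. The set $Z$ of balls of $P$ through the origin consists exactly of those which conflict with $y$. They have the form
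$$x_i=(v_i;1/k_i),\qquad|v_i|^2=1/k_i,\qquad k_i\in\mathbb N .$$
By Lemma 1.2.4, $Z$ is a union of affine components $C$, of ranks $n_C$ with $\sum n_C=n$. Let $\sum_{i\in C}c_iv_i=0$ be the relation with coprime positive integer coefficients, and put $h_C=\sum_{i\in C}c_i\ge n_C+1$.

For $u=(v;a)\in X$ write $a=N/B$ in lowest terms, and put
$$t=|v|^2-a=m(u,y)+1,\qquad m_i=m(u,x_i)=t-2(v,v_i).$$
Then $\sum_{i\in C}c_im_i=h_Ct$, and (1.2.2) gives
$$t\in1+N\mathbb Z,\qquad N\mid h_C\ \text{ for all }C,\qquad m_i/a\in\mathbb Z,\qquad k_im_i\in N\mathbb Z.\tag{1.3.1}$$
If $u\in P\setminus Z$, then $t\ge1$ and all $m_i\ge0$.

From each $C$ remove the node numbered $0$ in the tables of [11, Chapter 4], except that from $A_{2l}^{(2)}$ we remove the longest root. The removed node has $c_i=1$, and what remains is a connected diagram $J_C$ of finite type. It has type $A_l$ with $l\ge2$ only if $C=A_l^{(1)}$, and then $h_C=l+1$. In rank one there are two possibilities:

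- $C=A_1^{(1)}$ consists of two opposite balls of equal size, $h_C=2$, and either ball may be removed;
- $C=A_2^{(2)}$, $h_C=3$, and the remaining node has $k_i\ge4$.

We write $A_l(k)$ or $B_2(k)$ for a diagram whose longest vectors have square $1/k$.

Put $J=\bigcup J_C$. For $I\subset J$ let $\sigma_I$ be the vector in the span of the $v_i$, $i\in I$, with $2(\sigma_I,v_i)=1$ for all $i\in I$. Put $s(I)=4|\sigma_I|^2$. This number is additive over connected components, and
$$s(A_l(k))=k\,l(l+1)(l+2)/6,\qquad s(B_2(k))=10k.\tag{1.3.2}$$
If $|\sum_{i\in I}d_iv_i|\le1$, the Cauchy–Schwarz inequality gives $s(I)\ge(\sum d_i)^2$. For connected $I$, apply this to the sum of the simple roots and to the highest root. For $I=J_C$, apply it to the removed vector. We obtain
$$s(I)\ge|I|^2,\qquad s(I)\ge25\ \text{ unless $I$ has type $A_l$ or $B_2$},\qquad s(J_C)\ge(h_C-1)^2.\tag{1.3.3}$$

We call $\sigma=\sigma_J$ a *vertex*. Changing the removed node in a component $A_1^{(1)}$ changes the sign of the corresponding component of $\sigma$. We call this a *flip*.

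The point $\sigma^*=\sigma/|\sigma|^2$ lies on the boundary of each ball of $J$ and outside the other balls of $Z$. We say that $u\in P\setminus Z$ *reaches* $\sigma$ if it contains $\sigma^*$. We say that $u$ is *joined* to a node $i\in J$, and to its component, if $m_i>0$. Put
$$\omega=t\sigma-v,\qquad\Phi=4|v|^2=4(t+a),\qquad\Omega=4|\omega|^2 .$$
Let $\Phi_C$ and $\Omega_C$ be the contributions of the span of $C$.

If $\Gamma$ is the Gram matrix of the $v_i$, $i\in J$, then $\Omega$ and $\Phi$ are the values of the quadratic form $\Gamma^{-1}$ at $(m_i)$ and at $(t-m_i)$ respectively. The entries of $\Gamma^{-1}$ are positive within each component. Since
$$|\omega|^2-a=t|\sigma|^2\bigl(|\sigma^*-v|^2-a\bigr),$$
the ball $u$ reaches $\sigma$ exactly when $\Omega\le4a$. Equality means that $\sigma^*$ lies on the boundary of $u$. The Gram matrix of $J\cup\{u\}$ is positive definite if $\Omega<4a$, and positive semidefinite if $\Omega=4a$.

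**Lemma 1.3.2.** *Each vertex $\sigma$ is of one of two kinds.*

(i) *Exactly one ball reaches $\sigma$, and it has $\Omega<4a$.*

(ii) *All balls reaching $\sigma$ have $\Omega=4a$, and each component is joined to exactly one of them.*

In the second case we call $\sigma$ *ideal*.

*Proof.* If distinct balls $u,u'$ reach $\sigma$, then
$$0\le\frac{m(u,u')}{tt'}=\frac{|\omega|^2-a}{t^2}+\frac{|\omega'|^2-a'}{t'^2}-\frac{2(\omega,\omega')}{tt'} .$$
Here $(\omega,\omega')\ge0$, with strict inequality if $u$ and $u'$ are joined to a common component. So both balls have $\sigma^*$ on their boundary, and no component is joined to both.

If $\sigma^*$ is interior to a ball, we get (i). Otherwise Lemma 1.2.4 applies at $\sigma^*$. Each $J_C$ is then part of an affine diagram, so it is joined to some ball reaching $\sigma$. ∎

Call $\kappa(C)=s(J_C)$ the *weight* of $C$. Extend $\kappa$ additively to sets of components, and let $K$ be the total weight. The *block* $T(u)$ of a ball $u$ reaching $\sigma$ is the set of components joined to it.

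**Lemma 1.3.3.** *We have $n\le12$, and every $J_C$ has type $A_1(k)$ or $A_2(1)$.*

*Suppose that some $J_C$ is $A_1(k)$ with $k\ge3$. Then $n+2\le K\le12$, and a ball $u=(v;a)$ reaching a vertex $\sigma$, with block $T$, has one of the following types.*

(I) *$a=1$ and $\Omega=\kappa(T)=K-8$. The centre $v$ is $\sigma$ with the components in $T$ replaced by $0$.*

(II) *$a=2$, $K=12$ and $\Omega=4\kappa(T)\le8$. The centre $v$ is $\sigma$ with the components in $T$ negated.*

(III) *$a=2/3$, $\Omega=4a$, the weights are $(3,3,1^6)$, and $T$ consists of the two components of weight $3$. The centre $v$ is $\sigma$ with these components divided by $3$.*

*Proof.* Let $u$ reach $\sigma$. We have
$$4\ge\Omega/a\ge\sum_{i\in J}(m_i/a)(k_im_i).\tag{1.3.4}$$
The second inequality is strict unless each joined node is a whole $J_C$. By (1.3.1), each non-zero term of the sum is a positive multiple of $N$. So at most $4/N$ nodes are joined to $u$.

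Let $J^0$ be the set of the other nodes of $J$. Projecting $v$ to their span gives
$$\Phi\ge t^2s(J^0)\ge t^2|J^0|\ge4t^2 .\tag{1.3.5}$$
If $t>1$, then $t\ge N+1\ge a+1$, and so $4t^2\le\Phi\le8t-4$, which is impossible. Hence $t=1$ and $\Phi=4+4a$.

*Case $N\ge4$.* By (1.3.4), a joined node would belong to a component of rank one. Such a component has $h_C\le3$, contrary to $N\mid h_C$. So no node is joined. For each $C$ we have $h_C\ge\max(4,a)$, whence
$$\Phi_C=s(J_C)\ge n_C(h_C-1)>n_C(a+1)/2 .$$
This gives $\Phi>4+4a$, a contradiction.

*Case $N=3$.* All components of rank one are $A_2^{(2)}$. Therefore $s(J_C)\ge2n_C$ for all $C$, with equality only for $A_2(1)$. At most one node is joined to $u$, by a triple bond, and its $J_C$ must have type $A_1$ or $A_2$.

The unjoined components contribute at least $12$ to $\Phi$. So $a=3$ and $\Phi=16$. A joined node has $m_i=3$ and $k_i=1$. It lies in an $A_2(1)$, and there $\Phi_C=4$. Hence $n=8$ and $J=4A_2(1)$.

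The lemma holds for this $J$. From now on we assume that $J\ne4A_2(1)$, so that *every* ball reaching a vertex has $N\le2$.

Call $C$ *large* if $J_C$ is not of type $A_1$ or $A_2$. Then $s(J_C)\ge\max(10,n_C+7)$. If $u$ were not joined to a large $C$, then (1.3.5) would give $\Phi\ge10$ for $N=1$ and $\Phi\ge13$ for $N=2$. Both are impossible. By Lemma 1.3.2 we obtain:

$(*)$ If a large component exists, then exactly one ball reaches $\sigma$, and it is joined to every large component. If $\sigma$ is ideal, this ball is joined to all components.

*Case $N=2$.* All $h_C$ are even, so no $J_C$ has type $A_2$. Since $B$ is odd, a joined node has $m_i=a$ and $k_i\in\{B,2B\}$.

Let $B\ge3$. Then $\Phi<7$. By (1.3.4) and (1.3.5), $J$ consists of six unjoined components $A_1(1)$ and two joined components $A_1(B)$. The equation
$$\Phi=6+2B(1-2/B)^2=4+8/B$$
gives $B=3$. This is type (III).

Let $B=1$, so that $a=2$ and $\Phi=12$. If no component is large, we get type (II).

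Suppose that $C$ is large. By $(*)$ and (1.3.4) there is just one joined node. It lies in $C$, and it has $k_i=1$. If $\sigma$ were ideal, then $J=J_C$ by $(*)$. The set $J^0$ would have at least seven nodes in at most three connected components, giving $\Phi\ge17$.

So $J_C\cup\{u\}$ is of finite type, with $u$ a long end node attached by a double bond. Thus $J_C=A_l(1)$, joined at an end. As $l+1$ is even and $s(A_{l-1}(1))\le12$, we have $l=3$. We arrive at the following possibility:

$(\alpha)$ $a=2$, $J_C=A_3(1)$ is joined at an end, and $(\Phi_C,\Omega_C)=(4,6)$. The other components have rank one, are unjoined, and have total weight $8$.

*Case $N=1$.* Put $e_C=\Phi_C+\Omega_C-n_C$. Since $v+\omega=\sigma$, we have $\Phi_C+\Omega_C\ge s(J_C)/2$. Also $m_i$ is an integer when $k_i=1$. Hence $e_C\ge0$, with equality only for $A_1(1)$ and $A_1(2)$. Moreover,
$$n+\sum e_C=\Phi+\Omega\le4+8a .$$
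If $a<1$, it follows that $n=8$ and that all $J_C$ are $A_1(1)$ or $A_1(2)$. The lemma holds in this case.

Let $a=1$. Then $n\le12$, $\sum e_C\le4$, $\Phi=8$, $\Omega\le4$, and all $m_i$ are integers. In particular $s(J_C)\le2n_C+8$. By (1.3.2) and (1.3.3), the only possible types are $A_1(k)$, $A_2(k)$, $A_3(1)$ and $B_2(1)$. Their matrices $\Gamma^{-1}$ are
$$(k),\qquad\frac{2k}3\begin{pmatrix}2&1\\1&2\end{pmatrix},\qquad\frac12\begin{pmatrix}3&2&1\\2&4&2\\1&2&3\end{pmatrix},\qquad\begin{pmatrix}2&2\\2&4\end{pmatrix}.$$
The conditions $\Omega_C\le4$ and $e_C\le4$ leave the following values.

| $J_C$ | $(\Phi_C,\Omega_C)$ |
|---|---|
| $A_1(k)$ | $(k,0)$, $(0,k)$, and $(1,4)$ if $k=1$ |
| $A_2(1)$ | $(4,0)$, $(0,4)$, $(4/3,4/3)$ |
| $A_2(2)$ | $(8/3,8/3)$ |
| $A_3(1)$ | $(11/2,3/2)$, $(4,2)$, $(2,4)$ |
| $B_2(1)$ | $(4,2)$, $(2,4)$ |

Suppose that $C$ is large. Then $e_C\ge3$, so the other components have $\sum e\le1$. Since $\Phi$ is an integer, they all have rank one, and $\Phi_C\ne11/2$. There are at least five of them, so $u$ is not joined to all components. By $(*)$ we have $\Omega<4$. Hence $(\Phi_C,\Omega_C)=(4,2)$, and the other components contribute $4$ to $\Phi$ and at most $1$ to $\Omega$. As $n\ge8$, the only possibility is:

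$(\beta)$ $a=1$ and $J_C=A_3(1)$ is joined at the middle node. The other components are five copies of $A_1(1)$, exactly one of which is joined.

We now exclude $(\alpha)$ and $(\beta)$. In both there is an unjoined component $A_1(1)$. Flip it. This increases $\Omega$ by $4$, so the new vertex is reached by another ball $u'=(v';a')$. The diagram $J$ decides between $(\alpha)$ and $(\beta)$, so $u'$ fits the same description as $u$. We get $|v-v'|^2\le1+2$ in case $(\alpha)$, and $|v-v'|^2\le1+\frac14+\frac14$ in case $(\beta)$. Each bound is less than $2a$, contrary to $m(u,u')\ge0$. So no component is large.

Finally, suppose that $a=1$ and that entries $(4k/3,4k/3)$ occur. Since $\Phi$ is an integer and $\Omega\le4$, these components have $\sum k=3$. So $\sigma$ is ideal, and $u$ is joined to no other component. Their total rank is at most $6$. Hence a second ball $u'$ reaches $\sigma$, and it is joined to none of them. It has $\Phi'\ge12$, so $a'\ge2$. But $N'\le2$ and $N'\mid3$, a contradiction.

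The remaining entries of the table give type (I), unless $(1,4)$ occurs. In that case $K=\Phi=8$. This is excluded when some component of rank one has weight at least $3$, since then $K\ge n+2$. ∎

*Proof of Proposition 1.3.1.* We know that $n\le12$. Let $n\ne9$. To prove (i) and (ii), it suffices to show that no $J_C$ is $A_1(k)$ with $k\ge3$. Assume the contrary. By Lemma 1.3.3, the weights are given by the following list, in which $A_2$ denotes a component of rank two and weight $4$:
$$\begin{aligned}
K=10:&\quad(3,1^7);\\
K=11:&\quad(4,1^7),\ (3,2,1^6);\\
K=12:&\quad(5,1^7),\ (3,2,2,1^5),\ (3,A_2,1^5),\ (3,1^9),\ (4,2,1^6),\ (3,3,1^6).
\end{aligned}$$

Call the components of weight $1$ *coordinates*. Flipping them produces the vertex set $Q$ of a cube with edges of length $1$. A ball of type (I) reaching a vertex of $Q$ reaches exactly the face obtained by flipping the coordinates in its block.

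Consider two such balls, with blocks $T$ and $T'$. Let $d$ be the number of coordinates in which their centres have opposite signs. The squared distance between the centres is $d+\kappa(T\setminus T')/2$, and it must be an integer $\ge2$. Hence
$$\kappa(T\setminus T')\ \text{is even},\qquad\text{and}\qquad d\ge2\ \text{ if }T=T'.\tag{1.3.6}$$

*The cases $K=10$ and $K=11$.* All balls reaching $Q$ have type (I) and $\Omega<4$, so their faces partition $Q$. By (1.3.6), at least two different blocks occur.

For $K=10$, the blocks are disjoint pairs of coordinates, so there are at most three of them. For $K=11$, different blocks meet in exactly one coordinate and in nothing else. Therefore no block contains the component of weight $\ge3$, and the union of all blocks has weight at most $8$. At most one block contains a component of weight $2$.

Choose a ball whose block $T$ consists of coordinates. Choose a coordinate $i\notin T$, lying in another block $T'$ if this is possible. Let $Q'$ be the face of the chosen ball, flipped at $i$. A ball reaching a vertex of $Q'$ has a block $T_1$ with $i\notin T_1$, since the faces are disjoint. Also $T_1\ne T$ by (1.3.6).

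We claim that $T_1$ is determined by $T_1\cap T$. For $K=10$, the block $T'$ exists and $T_1$ is the third pair.

For $K=11$, suppose that two different blocks $T_1,T_2$ avoid $i$ and meet $T$ in the same coordinate $j$. One of them consists of coordinates, so $T'$ exists. If $j\in T'$, the union of $T,T_1,T_2,T'$ has weight $9$. If $j\notin T'$, then $T'$ contains $i$ and three further coordinates, one from each of $T,T_1,T_2$. Both are impossible, and the claim follows.

Thus for $K=10$ the square $Q'$ is partitioned into single vertices, all with the same block. For $K=11$ the $3$-cube $Q'$ is partitioned into edges, and parallel edges have the same block. Every perfect matching of a $3$-cube contains two opposite sides of a square. In both cases we obtain two balls with the same block and $d=1$, contrary to (1.3.6).

*The case $K=12$.* Call a vertex of $Q$ a *codeword* if it is the centre of a ball of $P$ of size $2$. By (1.2.2), two codewords are at even Hamming distance $\ge4$. By Lemma 1.3.3, a vertex is non-ideal exactly when it is at Hamming distance $\le1$ from a codeword. A vertex at distance $2$ from a codeword is ideal. In particular, ideal vertices exist.

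At an ideal vertex, the components are partitioned into blocks of type (I) and weight $4$, of type (II) and weight $2$, and of type (III). Two balls of $P$ of size at least $2/3$ cannot have centres at distance $1$. This gives:

$(**)$ If two adjacent vertices of $Q$ have the same block of type (I) or (III), the coordinate in which they differ belongs to this block.

The weights $(5,1^7)$ are impossible, since no block contains a component of weight $5$.

Suppose that exactly one component $C$ has weight $3$. At an ideal vertex its block is $\{C,i\}$ for a coordinate $i$. By (1.3.6), $i$ does not depend on the vertex. So flipping $i$ preserves the set of ideal vertices.

Let $j\ne i$ be a coordinate. If there were a codeword, flipping it at $j$ would give a non-ideal vertex, and a further flip at $i$ would give an ideal one. Hence there are no codewords. All vertices are then ideal and have the block $\{C,i\}$. This contradicts $(**)$.

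There remain the weights $(4,2,1^6)$ and $(3,3,1^6)$. In the first case, the component of weight $4$ is a block at every ideal vertex.

In the second case let $C_1,C_2$ have weight $3$. An ideal vertex has either the block $\{C_1,C_2\}$, or two blocks $\{C_1,i_1\}$ and $\{C_2,i_2\}$. By (1.3.6), the coordinates $i_1\ne i_2$ do not depend on the vertex. If the second alternative held at a vertex, it would also hold after flipping $i_1$. This contradicts $(**)$ for the block $\{C_2,i_2\}$. So $\{C_1,C_2\}$ is a block at every ideal vertex.

In both cases $(**)$ shows that no two ideal vertices are adjacent. Therefore no block of type (I) contains a coordinate. So every ideal vertex has a block of type (II) consisting of two coordinates, and is at distance $2$ from a codeword.

Hence all codewords and all ideal vertices have the same parity in the $6$-cube $Q$. Each of the $32$ vertices of the other parity is adjacent to exactly one codeword. But $6$ does not divide $32$. This proves (i) and (ii).

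For (iii), let $u=(v;a)\in X$ conflict with $y$, where $a>1$. By Lemma 1.2.3, $a=N\ge2$ and $|v|=1$. By (1.3.1), all the numbers $2(v,v_i)=t-m_i$ are integers congruent to $1$ modulo $N$. So $\Phi_C\ge1$ for $A_1(k)$, and $\Phi_C\ge4/3$ for $A_2(1)$. This gives $4=4|v|^2\ge2n/3$, a contradiction. ∎

*Remark 1.3.4.* For $n=9$ and the weights $(4,1^8)$, the last counting argument asks only that $8$ divide $128$. The extended Hamming code is a solution. This configuration occurs in Example 1.5.2.

### 1.4. Proof of finiteness

*Proof of Theorem 1.1.3′.* Let $P\ne P'$ be coverings, and let $\Delta$ be their symmetric difference. Rescale so that the greatest size in $\Delta$ is $1$. The balls of size $>1$ in $P$ and $P'$ are the same. So a ball of size $1$ in $P'\setminus P$ satisfies the hypothesis of Proposition 1.3.1 for $P$, and symmetrically. This gives $n\le12$, and the second assertion follows.

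Let $n=8$ or $n\ge10$. By Proposition 1.3.1(iii), the balls of size $1$ in $\Delta$ are maximal. Let $\Delta_0\subset\Delta$ consist of these balls, together with the balls of size $1/2$ in $\Delta$ which conflict with some ball of $X$ of size $1$. Fix $o\in E$, and let $R$ be the least distance from $o$ to the centre of a ball of $\Delta_0$. We shall bound $R$ independently of $P$ and $P'$.

Let $y=(w;1)\in\Delta_0$, say $y\in P'\setminus P$. The balls of $P$ through $w$ conflict with $y$. So they lie in $\Delta$, and by Proposition 1.3.1(i) they lie in $\Delta_0$.

Write their centres as $w+v_i$. The $v_i$ positively span $E$, and only finitely many such sets of vectors arise from $X$. So there is a $\delta>0$, depending only on $X$, such that $(v_i,o-w)\ge\delta|o-w|$ for some $i$. Then $R^2\le|w+v_i-o|^2$ gives
$$|w-o|^2\ge R^2+2\delta R-1 .\tag{1.4.1}$$
If the distance $R$ is attained by a ball of size $1$, we get $R\le1/(2\delta)$.

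Otherwise it is attained by a ball $x=(v;1/2)$, say in $P\setminus P'$. This ball is not maximal. By Proposition 1.3.1(iii), applied to $x$ and $P'$, it conflicts with a larger ball $y\in P'$. Then $y\in\Delta$, and Lemma 1.2.3 gives
$$y=(v-\eta;1),\qquad|\eta|^2=1/2 .$$

Let $s_x,s_y\in O(S)$ be the reflections in $x$ and $y$. Since $s_y(x)=x-y$, the element $s_ys_xs_y$ is the reflection in $x-y$. It fixes $\rho$ and sends $y$ to
$$y^-=2x-y=(v+\eta;1).$$
So $y^-\in X$ is maximal, and Proposition 1.3.1 applies to $y^-$ and any covering which does not contain it.

The ball $x$ conflicts with $y^-$. By Proposition 1.3.1(ii), the ball $x^-=(v+2\eta;1/2)$ belongs to $P$. It also conflicts with $y^-$. If it belonged to $P'$, the same statement would give $x\in P'$. Hence $x^-\in\Delta_0$.

Applying (1.4.1) to $y$, we get
$$3R^2+3=2|v-\eta-o|^2+|v+2\eta-o|^2\ge3R^2+4\delta R-2 .$$
So $R\le5/(4\delta)$.

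Only finitely many rescalings are possible. Thus any two different coverings differ in a ball whose centre lies in a fixed bounded set. Since $X$ is locally finite, there are finitely many coverings. ∎

*Proof of Theorem 1.1.3(a), and of (c) for $r\ge15$.* The group $O(S)_\rho$ permutes the coverings in $X(S,\rho)$. So the index of an isotropic pair is at most the number of coverings. For $r\ge15$ this number is $1$. For $r=10$ or $r\ge12$ it is finite, and the pair is parabolic by Proposition 1.2.2.

It remains to see that finitely many $(S,\rho)$ occur up to isometry. Here we repeat an argument of [13, Sect. 1.3]. By Theorem 1.1.2(i) the squares of all roots are bounded. So the roots $\alpha_1,\dots,\alpha_r$ of Theorem 1.1.2(ii) have finitely many possible Gram matrices. These roots determine $\rho$, and $M$ lies between the lattice they generate and its dual. ∎

### 1.5. Infinite series

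We shall pass to sublattices fixed by a finite group. For the Leech lattice this device was used by Borcherds [3].

**Lemma 1.5.1.** *Let $P\subset X(S,\rho)$ be a covering. Let $G\subset O(S)_\rho$ be a finite group preserving $P$, with $\operatorname{rk}M^G\ge3$. Then the sections of positive radius of the balls of $P$ by the fixed subspace $E^G$ form a covering $P^G$ for the lattice $M^G$ and the vector $\rho$.*

*Proof.* The section of $x\in P$ corresponds to the average $\bar x$ of its orbit $x_1=x,\dots,x_l$. If $x$ has size $a$, then
$$\bar x^2=\frac1l\Bigl(a-\frac12\sum_{i>1}m(x,x_i)\Bigr).$$
If this is positive, it equals $a/l$ or $a/(2l)$ by (1.2.2). So $2\bar x/\bar x^2$ is once or twice the sum of the roots $2x_i/a$, and it belongs to $M^G$. It is a root of $M^G$, because $(\bar x,M^G)=(x,M^G)\subset\mathbb Z$.

Averages of different orbits have non-positive products. Sections of radius zero form a discrete set of points, so they are not needed to cover $E^G$. ∎

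The next example is built from layers which can be chosen independently, as in the layered sphere packings of [8] and in Nikulin's series of rank $3$.

**Example 1.5.2** (rank $11$). Let
$$L=D_8\cup\bigl(D_8+(\tfrac12,\dots,\tfrac12)\bigr)\subset\mathbb R^8$$
be the lattice $E_8$. We measure squared lengths by $q(u)=\frac12\sum u_i^2$, so that $L$ has minimum $1$ and $2L$ has minimum $4$.

We use some standard facts about $E_8$ (see [7]). Every non-zero class of $L/2L$ contains a vector with $q=1$ or $q=2$. The classes with $q$ even are called *singular*. The Weyl group of $E_8$ induces the full orthogonal group of $(L/2L,\ q\bmod2)$. By Witt's theorem, it is transitive on the maximal totally singular subspaces. These have dimension $4$.

Let $E=\mathbb R^8\times\mathbb R$, with $|(u,z)|^2=q(u)+z^2$. For each $j\in\mathbb Z$ choose a maximal totally singular subspace $\Sigma_j\subset L/2L$. Write $\bar u$ for the class of $u\in L$. Let $P$ consist of the following balls, for all $j$:
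$$\begin{array}{ll}
(u,\,2j;\ 2),&\bar u=0;\\[2pt]
(u,\,2j+1;\ 1),&\bar u\in\Sigma_j\setminus\{0\};\\[2pt]
(u,\,2j+1\pm\tfrac12;\ \tfrac14),&\bar u\ \text{singular},\ \bar u\notin\Sigma_j .
\end{array}\tag{1.5.1}$$

**Proposition 1.5.3.** *There are a lattice $S$ of rank $11$ and an isotropic vector $\rho$ such that (1.5.1) is a covering in $X(S,\rho)$ for every choice of the $\Sigma_j$.*

*Proof.* Let $Y$ be the union of the sets (1.5.1) over all choices. Every ball $(u,z;a)\in Y$ has $q(u)$ even and $z^2\equiv a\pmod2$. The values of $m$ on pairs of balls of $Y$ lie in the following groups:

| sizes | $2,2$ | $2,1$ | $2,\frac14$ | $1,1$ | $1,\frac14$ | $\frac14,\frac14$ |
|---|---|---|---|---|---|---|
| $m\in$ | $4\mathbb Z$ | $2\mathbb Z$ | $2\mathbb Z$ | $\mathbb Z$ | $\mathbb Z$ | $\frac12\mathbb Z$ |

Regard the balls as vectors of $E\oplus\mathbb R\rho\oplus\mathbb R\rho'$. By the table, the vectors $2x/x^2$, $x\in Y$, generate an even hyperbolic lattice $M$ of rank $11$ and are roots of it. The vector $\rho$ is rational, and $Y\subset X(S,\rho)$.

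Next we check that $m\ge0$ for distinct balls of $P$. Two balls of size $2$ have centres at squared distance at least $4$. For a ball of size $2$ and a ball of size $a\le1$, we have $q(u-u')\ge2$ and $(z-z')^2\ge a$.

The balls of sizes $1$ and $\frac14$ with a given $j$ lie in the layer $2j\le z\le2j+2$. So those with different $j$ have disjoint interiors. Within a layer, the squared distance between centres is at least $2$ for the sizes $1,1$, at least $\frac54$ for the sizes $1,\frac14$, and at least $1$ for the sizes $\frac14,\frac14$.

It remains to show that the balls cover $E$. This can be checked layer by layer, so we may assume that all $\Sigma_j$ equal one subspace $\Sigma$. By transitivity, it suffices to treat a single $\Sigma$.

The Leech lattice $\Lambda$ is even, has minimum $4$, and has covering radius $\sqrt2$ [6]. It contains an orthogonal sum of three copies of $2L$ [12]. So we may embed $E$ in $\Lambda\otimes\mathbb R$ in such a way that $\Lambda_0=2L\times2\mathbb Z\subset\Lambda$. A vector of $\Lambda$ then has the form $\lambda=(u,z,\nu)$, with $u\in L$, $z\in\frac12\mathbb Z$ and $\nu\perp E$. The ball of radius $\sqrt2$ at $\lambda$ meets $E$ in the ball $(u,z;a)$, where
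$$a=2-|\nu|^2=2-|\lambda|^2+q(u)+z^2 .$$
The sections with $a>0$ cover $E$.

The vectors of $\Lambda_0$ give the balls of size $2$ in (1.5.1). Let $\lambda\notin\Lambda_0$, and translate it by $\Lambda_0$ so that $q(u)\le2$ and $|z|\le1$. Then $a>0$ forces $|\lambda|^2=4$, $q(u)=2$ and $a=z^2$. So all other sections lie over non-zero singular classes. They have size $1$ with $z$ odd, or size $\frac14$ with $z\in\frac12+\mathbb Z$.

Let $\lambda=(u,1,\nu)$ and $\lambda'=(u',1,\nu')$ give sections of size $1$. Suppose that $q(u-u')$ is odd. After translating $\lambda'$, we may assume that $q(u-u')=1$. The vector $\lambda''=(2u',2,0)-\lambda'=(u',1,-\nu')$ also belongs to $\Lambda$, and
$$|\lambda-\lambda'|^2+|\lambda-\lambda''|^2=6 .$$
This is impossible for two non-zero vectors of $\Lambda$.

So the classes carrying sections of size $1$ lie in a maximal totally singular subspace $\Sigma$. A section of size $\frac14$ over a class of $\Sigma$ is contained in a ball of size $1$ of (1.5.1). All other sections belong to (1.5.1). Hence these balls cover $E$. ∎

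**Example 1.5.4** (ranks $3$ to $9$). Let $\mathbf 1=(1,1,1,1)\in\mathbb F_2^4$. Consider two copies of the extended Hamming code:
$$\begin{aligned}
H_0&=\{(p\mid p+\beta\mathbf 1)\ :\ p\in\mathbb F_2^4\text{ of even weight},\ \beta\in\mathbb F_2\},\\
H_1&=\{(p\mid p+\operatorname{wt}(p)\mathbf 1)\ :\ p\in\mathbb F_2^4\}.
\end{aligned}$$
Both have dimension $4$, contain $(\mathbf 1\mid\mathbf 1)$, and have all weights divisible by $4$. Hence the lattice $\{u\in\mathbb Z^8: u\bmod2\in H_e\}$ lies between $2L$ and $L$. Its image $\Sigma^{(e)}\subset L/2L$ is maximal totally singular. The class of $u_0=(1,1,1,1,0,0,0,0)$ lies in $\Sigma^{(0)}$ and not in $\Sigma^{(1)}$.

For $\varepsilon\in\{0,1\}^{\mathbb Z}$, let $P_\varepsilon$ be the covering (1.5.1) with $\Sigma_j=\Sigma^{(\varepsilon_j)}$. Each of the following groups $G$ preserves $Y$ and all $P_\varepsilon$, and fixes the line $\{u_0\}\times\mathbb R$ pointwise.

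| $G$ | $\operatorname{rk}M^G$ |
|---|---|
| the trivial group | $11$ |
| even sign changes of the last $2$, $3$ or $4$ coordinates of $\mathbb R^8$ | $9,\ 8,\ 7$ |
| even sign changes of the last $4$ coordinates, extended by $\mathfrak S_2$, $\mathfrak S_3$ or $\mathfrak S_4$ permuting both halves of the coordinates simultaneously | $6,\ 5,\ 4$ |

By Lemma 1.5.1 we obtain coverings $P_\varepsilon^G$ for the fixed lattice $M^G$. They are all different, because $P_\varepsilon^G$ contains $(u_0,2j+1;1)$ if $\varepsilon_j=0$, and contains balls conflicting with it if $\varepsilon_j=1$.

For rank $3$, take $E=\mathbb R$. Cover $[2j,2j+2]$ by the ball $(2j+1;1)$ if $\varepsilon_j=0$, and by the two balls $(2j+1\pm\frac12;\frac14)$ if $\varepsilon_j=1$. The lattice is defined as in Proposition 1.5.3. This is the construction of [13, Example 1.3.4 and Remark 1.4.12].

*Proof of Theorem 1.1.3(b).* In each of the ranks $3,\dots,9,11$ we have one $(S,\rho)$ and distinct coverings indexed by $\varepsilon\in\{0,1\}^{\mathbb Z}$. Two of the corresponding pairs are isomorphic exactly when the coverings lie in one orbit of $O(S)_\rho$.

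All these coverings are invariant under a fixed lattice of translations of full rank in the hyperplane $z=0$. If $\varepsilon$ has period $l$, the covering is also invariant under $z\mapsto z+2l$. So its index is at most $cl$, where $c$ is a constant, and the pair is parabolic.

The index is the length of the orbit. Taking the greatest $l$ with $cl<D$, we get $F_r(D)\ge2^l/D$. This is the lower bound.

For the upper bound, recall from Sect. 1.4 that parabolic pairs of rank $r$ involve finitely many $(S,\rho)$. That argument is valid in every rank $r\ge3$. Fix one of them, and let $\Theta\cong\mathbb Z^n$ be the group of translations in $O(S)_\rho$.

A covering of index $<D$ is invariant under a subgroup of $\Theta$ of index $<D$. The number of such subgroups is bounded by a polynomial in $D$. Each has at most $c'D$ orbits on $X$, where $c'$ is a constant, and hence at most $2^{c'D}$ invariant subsets.

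Finally, the group $O(S)_\rho$ is countable, and so is the set of parabolic pairs. So the sequences $\varepsilon$ give a continuum of non-isomorphic isotropic pairs which are not parabolic. ∎

**Example 1.5.5** (rank $14$). The balls $(\lambda;2)$, $\lambda\in\Lambda$, form Conway's covering for the even unimodular hyperbolic lattice $M$ of rank $26$ [5]. Use the standard coordinates of $\Lambda$ [7, Chapter 4]. Let $G$ be generated by the sign change on a dodecad of the Golay code.

A dodecad contains no octad. So $\Lambda^G$ consists of the vectors $\xi/\sqrt8$ supported on the complementary dodecad whose twelve coordinates are even, congruent modulo $4$, and have sum divisible by $8$. Every permutation of these coordinates preserves $\Lambda^G$, and defines an element of $O(M^G)_\rho$.

The covering $P^G$ is invariant under translations by $\Lambda^G$, so it gives a parabolic pair of rank $14$. Some octad meets the complementary dodecad in six points. The vector $(2^8,0^{16})/\sqrt8$ on this octad gives a ball of $P^G$ of size $1$ with centre $(2^6,0^6)/\sqrt8$.

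A suitable transposition moves this centre by the distance $1$, and so produces a conflicting ball. Hence it sends $P^G$ to a different covering with the same lattice and the same $\rho$, and the index is greater than $1$.

This completes the proof of Theorem 1.1.3.

## § 2. Lorentzian Kac–Moody algebras with a lattice Weyl vector

A pair $(S,P(\mathcal M))$ defines the generalized Cartan matrix
$$A(S,W,P(\mathcal M))=\bigl(2(\alpha,\beta)/\alpha^2\bigr)_{\alpha,\beta\in P(\mathcal M)}$$
and the Lorentzian Kac–Moody algebra $\mathfrak g''(A(S,W,P(\mathcal M)))$, graded by $M$ [13, Sects. 2.1 and 2.2]. For an isotropic pair the matrix is indecomposable, since distant balls have $m>0$.

The algebra has *arithmetic type* if every vector of $M$ with negative square has a multiple which is an imaginary root. By [13, Theorem 2.2.2], this is equivalent to (1.1.1). We count the algebras by their generalized Cartan matrices, up to renumbering.

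**Theorem 2.1.** *Fix $r\ge3$. The set of Lorentzian Kac–Moody algebras of arithmetic type with a lattice Weyl vector and $\operatorname{rk}S=r$ is finite if and only if $r=10$ or $r\ge12$. In these ranks all of them have restricted arithmetic type. In every other rank, already those of restricted arithmetic type form an infinite set.*

*Proof.* By [13, Proposition 1.4.11], we have $\rho^2\le0$, and the pair is elliptic if $\rho^2<0$. Elliptic pairs have restricted arithmetic type, and those with a lattice Weyl vector are finite in number [13, Theorem 1.3.2]. For $\rho^2=0$ we apply Theorem 1.1.3.

It remains to note that one matrix comes from only finitely many pairs. It determines, up to scale, the lattice generated by $P(\mathcal M)$. The lattice $M$ lies between this lattice and the dual of the lattice generated by the coroots $2\alpha/\alpha^2$. ∎

*Remark 2.2.* Nikulin also bounds the rank of parabolic reflective lattices [13, Sect. 1.1]. So the algebras of Theorem 2.1 of all ranks $r=10$ and $r\ge12$ together form a finite set. It contains parabolic algebras of the ranks $10$, $14$, $18$ and $26$: apply Lemma 1.5.1 to Conway's covering and the sign change on a Golay word of weight $16$, $12$, $8$ or $0$.

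*Remark 2.3.* Without a Weyl vector, infinite series persist in much higher rank. Allcock [1] constructed infinitely many Coxeter polyhedra of finite volume in each dimension from $2$ to $19$. We have not examined which algebras of Sect. 1.5 admit an automorphic correction in the sense of [13, Sect. 2.4].
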